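\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\RE{\textnormal{Re}\,}
\def\IM{\textnormal{Im}\,}
\def\HD{\widehat{D}}
\def\HG{\widehat{G}}
\def\UU{\mathcal{U}}
\def\NN{\mathcal{N}}
\def\KK{\mathcal{K}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{CRL}[THE]{Corollary}
\newtheorem{OBS}[THE]{Observation}
\theoremstyle{definition}
\newtheorem{RM}[THE]{Remark}
\newtheorem{EX}[THE]{Example}

\begin{document}

\title{Proper holomorphic mappings of tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a proper holomorphic map between two tube domains in $\CC^n$ is biholomorphic, unless the first domain is linearly a product with a strip, a half-plane or $\CC$ as a factor, and we find the form of the map in that case. The bases are arbitrary: we assume no convexity, boundedness, hyperbolicity or boundary regularity. Consequently, two tube domains related by a proper holomorphic map are always biholomorphic. We also show that a proper holomorphic map from a convex tube domain without such factors onto any complex manifold of the same dimension is the quotient map of a finite group of automorphisms.
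\end{abstract}

\section{Introduction}

The \emph{tube domain} over a domain $\Omega\subset\RR^n$ is the set $D=\Omega+i\RR^n$. Its \emph{base} $\Omega$ will be written as $\RE D$. Up to biholomorphism, the ball, the polydisc and all symmetric domains of tube type belong to this class, but in general a tube has no symmetries other than the imaginary translations. Zaj\k{a}c \cite{zajac1,zajac2} showed that in the convex case these translations are enough to write down all complex geodesics, that is, all holomorphic isometric embeddings of the unit disc $\DD$. We show that they are also enough to control the proper holomorphic maps from one tube to another, and that for this purpose convexity is not needed.

There are two classical models for such a result. By Alexander's theorem \cite{alexander}, a proper holomorphic self-map of the ball in $\CC^n$, $n\geq 2$, is an automorphism. By the work of Remmert and Stein \cite{remmertstein}, proper self-maps of the polydisc are built from finite Blaschke products. Alexander's theorem was extended to irreducible symmetric domains and to nondegenerate Siegel domains in \cite{tumanovhenkin,henkinnovikov,tumanov}; see also \cite{bharali}. This covers tubes over a large class of convex cones. For tubes over general bases, Kruzhilin and Soldatkin \cite{ks1,ks2} solved the biholomorphic equivalence problem in $\CC^2$. Proper maps between the closely related Reinhardt domains in $\CC^2$ were described in \cite{berteloot,isaev,kosinski}. We know of no published description of proper maps between general tubes, even for bounded convex bases.

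Our main result, Theorem \ref{th_main}, treats all tube domains in all dimensions. It says that a proper holomorphic map between tubes can branch only in the evident way, namely along a one-dimensional factor of the base. If there is no such factor, the map is biholomorphic. The base may be unbounded and non-convex, and its boundary may be arbitrarily irregular or totally disconnected. In Theorem \ref{th_quotient} we take a convex tube and drop all assumptions on the target. We obtain the analogue of Rudin's theorem \cite{rudin} that proper holomorphic images of the ball are its quotients by finite groups (see \cite{bedfordbell,meschiari} for other extensions of that theorem).

The proofs rest on a reality condition. In \cite{zajac2} a geodesic is encoded by a map $h$ such that, for almost every $\lambda$ on the unit circle, $\bar\lambda h(\lambda)$ is a real vector normal to the base. We do not use the formulas of \cite{zajac2}, but we use a counterpart of this property. If $f$ is a proper map between tubes and $p$ is a normal vector to the base at a point $x$, then $(f'(z)^{-1})^Tp$ is real on $x+i\RR^n$. Each such point $x$ therefore gives a Schwarz reflection, however irregular the boundary is near $x$. The composition of two reflections is a real translation, and this forces the critical set of $f$ to be invariant under many real translations. We borrow several further ideas. The passage to convex hulls is a case of Kerner's theorem \cite{kerner}. The use of the Bergman kernel to cross the boundary is due to Bell \cite{bell1,bell2}. The sliding ball in Observation \ref{obs_pairs} is in the spirit of Bony \cite{bony}, and the first step of Lemma \ref{lem_real_fibred} is a local version of a theorem of Kummer and Shamovich \cite{kummer}.

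The paper is arranged as follows. Section \ref{sect_prelim} fixes the notation and collects general facts on proper maps and on normal vectors to the base. Section \ref{sect_main} contains the statement of Theorem \ref{th_main}, its consequences and examples. The proof is given in Section \ref{sect_proof}. In Section \ref{sect_quotient} the method is applied to maps with an arbitrary target.

\section{Preliminaries}\label{sect_prelim}

We write $\langle z,w\rangle=\sum z_jw_j$ for $z,w\in\CC^n$, and $\partial_v$ for the complex derivative in the direction $v$. For a subspace $L\subset\RR^n$ we put $L^\CC:=L+iL$. The convex hull of a tube domain $D$ is denoted by $\HD$. By Bochner's theorem \cite{bochner}, every holomorphic function on $D$ extends holomorphically to $\HD$. We use freely that a proper holomorphic map from a domain in $\CC^n$ to a connected $n$-dimensional manifold is open, surjective, and a finite branched covering.

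For $x\in\RR^n$ set
$$\Pi_x:=x+i\RR^n,\qquad \sigma_x(z):=2x-\bar z.$$
Thus $\sigma_x$ is the reflection in $\Pi_x$, and $\sigma_x\circ\sigma_{x'}(z)=z+2(x-x')$. Let $U$ be a convex tube domain and $x\in\RE U$. A proper analytic subset of $U$ is nowhere dense in $\Pi_x$. A meromorphic map $u$ from $U$ to $\CC^n$ is called \emph{real on} $\Pi_x$ if $u(z)\in\RR^n$ at all points $z\in\Pi_x$ where $u$ is holomorphic. In that case the identity principle gives
\begin{equation}\label{eq_schwarz}
u=\overline{u\circ\sigma_x}\quad\text{on }U\cap\sigma_x(U).
\end{equation}

A domain $\Omega\subset\RR^n$ has a \emph{one-dimensional factor in the direction} $w\neq 0$ if $\Omega=Iw+\Omega'$, where $I\subset\RR$ is an open, possibly unbounded interval and $\Omega'$ is a domain in a hyperplane complementary to $\RR w$. If this holds with $I=\RR$, we call $\Omega$ a \emph{cylinder}. Splitting off factors one at a time, we can bring any $\Omega$ by a linear map to the form
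\begin{equation}\label{eq_base}
\Omega=\RR^k\times I_1\times\ldots\times I_l\times\Omega_0,
\end{equation}
where $I_j\subsetneq\RR$ are intervals and $\Omega_0$ has no one-dimensional factor. Any of the three parts may be absent.

For a convex tube domain $D$ put $\Lambda_D:=\{v\in\RR^n:D+\RR v=D\}$. In suitable real affine coordinates $D=\CC^k\times D_0$, where $k=\dim\Lambda_D$ and $\RE D_0\subset(1,\infty)^{n-k}$. The functions $1/z_j$ map $D_0$ biholomorphically onto a bounded domain.

\begin{LEM}\label{lem_hull}
A proper holomorphic map $f:D\to G$ between tube domains in $\CC^n$ extends to a proper holomorphic map $f:\HD\to\HG$, and the extension satisfies $f^{-1}(G)=D$.
\end{LEM}

\begin{proof}
Extend $f$ by Bochner's theorem. If a holomorphic function $h$ omits a value $c$ on $D$, then so does its extension, because $1/(h-c)$ extends. Since $\RE\HG$ is an intersection of open half-spaces, we get $f(\HD)\subset\HG$.

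For $h$ holomorphic on $\HD$ and $\zeta\in G$ let
\begin{equation}\label{eq_polynomial}
W_h(\zeta,t):=\prod_{z\in D,\ f(z)=\zeta}(t-h(z)),
\end{equation}
the points being counted with multiplicities. The coefficients of this monic polynomial are holomorphic on $G$. They extend to $\HG$, and $W_h(f(z),h(z))=0$ on $\HD$. So, for a compact $K\subset\HG$, every $h$ is bounded on $f^{-1}(K)$, and this set is compact. If $z\in\HD$ and $f(z)\in G$, then for every $h$ the number $h(z)$ is one of the values of $h$ on the finite set $D\cap f^{-1}(f(z))$. Hence $z$ belongs to that set.
\end{proof}

Let $f:D\to G$ be a proper holomorphic map between convex tube domains in $\CC^n$. We say that $f$ \emph{descends along} a subspace $L\subset\RR^n$ if there is a subspace $L'\subset\RR^n$ of the same dimension with $f'(z)L^\CC\subset (L')^\CC$ for all $z$. We then choose surjective linear maps $Q,Q':\CC^n\to\CC^m$ with real coefficients and with kernels $L^\CC$, $(L')^\CC$. The fibres of $Q|_D$ are convex, so
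$$Q'\circ f=f_L\circ Q$$
for a holomorphic map $f_L:Q(D)\to Q'(G)$ between convex tube domains in $\CC^m$.

\begin{LEM}\label{lem_descent}
Let $f:D\to G$ be a proper holomorphic map between convex tube domains in $\CC^n$.
\begin{enumerate}[(i)]
\item If $f$ descends along $L$, then $f$ maps each fibre of $Q|_D$ properly onto a fibre of $Q'|_G$, and $f_L$ is proper.
\item The map $f$ descends along $L=\Lambda_D$, with $L'=\Lambda_G$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) The restriction of $f$ to a fibre is a proper map between domains of the same dimension, so it is onto. Given a compact $K'\subset Q'(G)$, take a compact $K\subset G$ with $K'\subset Q'(K)$. Then $f_L^{-1}(K')\subset Q(f^{-1}(K))$.

(ii) Write $D=\CC^k\times D_0$ and $G=\CC^{k'}\times G_0$ as above. By Liouville's theorem $f$ maps each set $\CC^k\times\{a\}$ into a set $\CC^{k'}\times\{b\}$, so $k\leq k'$. If $h$ is bounded, then the coefficients of \eqref{eq_polynomial} are bounded, hence constant on $\CC^{k'}\times\{b\}$. Taking for $h$ the bounded coordinates of $D_0$, we see that $f^{-1}(\CC^{k'}\times\{b\})$ lies in finitely many sets $\CC^k\times\{a\}$. Thus $k'\leq k$.
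\end{proof}

For a connected, locally closed complex submanifold $B\subset\CC^n$ of codimension one define
$$L(B):=\{v\in\RR^n: v\in T_zB\text{ for all }z\in B\}.$$
It is a proper subspace of $\RR^n$. Near each of its points, $B$ is invariant under small translations by vectors from $L(B)^\CC$.

\begin{LEM}\label{lem_translates}
Let $B$ be as above, let $B_0\subset B$ be non-empty and relatively open, and let $\Sigma$ be a proper analytic subset of a domain $V\subset\CC^n$. Suppose that $x_\nu\to x$ in $\RR^n$, $\sigma_x(B_0)\subset V$, and $\sigma_{x_\nu}(B_0)\subset\Sigma$ for all $\nu$. Then $x_\nu-x\in L(B)$ for large $\nu$.
\end{LEM}

\begin{proof}
The analytic set $\sigma_x(\Sigma)$ contains $B_0+2(x-x_\nu)$ for all $\nu$, and hence also $B_0$. Its singular locus has codimension at least two. So on a small ball $E$ centred at a suitable point of $B_0$ it coincides with $B_0$ and is given by an equation $\rho=0$ with $d\rho\neq0$. Let $E'$ be a smaller concentric ball and let $v_\nu$ be the component of $2(x-x_\nu)$ orthogonal to $L(B)$. For large $\nu$ we have $\rho(z+v_\nu)=0$ for all $z\in B_0\cap E'$.

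If $v_\nu\neq0$ for infinitely many $\nu$, then a limit point $v$ of $v_\nu/\|v_\nu\|$ is tangent to $B$ at all points of $B_0\cap E'$. By the identity principle $v\in L(B)$. This is impossible for a unit vector orthogonal to $L(B)$.
\end{proof}

We finish with two kinds of normal vectors. Let $D$ be a tube domain, $x\in\RR^n$, and let $p\in\RR^n$ be a unit vector. We call $(x,p)$
\begin{itemize}
\item an \emph{outer pair} of $D$ if $x\in\partial\RE\HD$ and $\langle x'-x,p\rangle<0$ for all $x'\in\RE\HD$;
\item an \emph{inner pair} of $D$ if $x\in\RE\HD\setminus\RE D$ and, for some $r>0$, the open ball with centre $x-rp$ and radius $r$ lies in $\RE D$.
\end{itemize}
In the notation of \cite{zajac2} the first condition reads $x\in P_{\HD}(p)$. It implies $p\perp\Lambda_{\HD}$. A convex tube has no inner pairs.

\begin{OBS}\label{obs_pairs}
Let $D,G\subset\CC^n$ be tube domains and let $w\in\RR^n\setminus\{0\}$.
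\begin{enumerate}[(i)]
\item If $\langle p,w\rangle=0$ for all inner pairs of $D$, then $(x+\RR w)\cap\RE\HD\subset\RE D$ for every $x\in\RE D$.
\item If $\RE D$ is not a cylinder, then the vectors $p$ occurring in inner and outer pairs of $D$ span $\RR^n$.
\item Let $L\subsetneq\RR^n$ be a subspace. Suppose that whenever $(x_\nu,p_\nu)$ are outer pairs of $D$ with $\langle p_\nu,w\rangle\neq0$ and $x_\nu\to x$, we have $x_\nu-x\in L$ for large $\nu$. Then $\RE\HD$ has a one-dimensional factor in the direction $w$.
\item Let $(x,p)$ be an inner pair of $D$ and $z\in\Pi_x$. Let $\Phi$ map a neighbourhood $E$ of $z$ biholomorphically into $\HG$, with $\Phi^{-1}(G)=E\cap D$. Then $q:=(\Phi'(z)^{-1})^Tp$ is real and $(\RE\Phi(z),q/\|q\|)$ is an inner pair of $G$.
\item Let $D$ be convex, let $(x,p)$ be an outer pair of $D$ and $z\in\Pi_x$. Let $\Phi$ be biholomorphic on a neighbourhood $E$ of $z$, with $\Phi(E\cap D)\subset G$ and $\Phi(E\cap\partial D)\subset\partial G$. Then $(\Phi'(z)^{-1})^Tp$ is real.
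\end{enumerate}
\end{OBS}

\noindent
In the situation of (iv) we say that $\Phi$ \emph{transports} the pair $(x,p)$ at $z$. The new pair depends continuously on $p$, $\Phi(z)$ and $\Phi'(z)$.

\begin{proof}
(i) Suppose that $x+Tw\in\RE\HD\setminus\RE D$, say with $T>0$. For $t\in[0,T]$ let $E_t$ be the closed ball with centre $x+tw$ and radius $r(2T-t)$. Take $r>0$ so small that $E_0\subset\RE D$ and all $E_t$ lie in $\RE\HD$. Let $t_0>0$ be the first time at which $E_t\not\subset\RE D$. The interior of $E_{t_0}$ lies in $\RE D$. So a point $y\in E_{t_0}\setminus\RE D$ and the outward unit normal $p$ to $E_{t_0}$ at $y$ form an inner pair. The function $\|y-x-tw\|-r(2T-t)$ is positive for $t<t_0$ and vanishes at $t_0$. Differentiating it we get $\langle p,w\rangle\geq r$, a contradiction.

(ii) Let $w$ be orthogonal to all these vectors. If a line parallel to $w$ meets $\RE\HD$ and leaves it at a point $y$, then there is an outer pair $(y,p)$, and necessarily $\langle p,w\rangle\neq0$. So no such line leaves $\RE\HD$, and by (i) the domain $\RE D$ is a cylinder.

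(iii) Write $\RE\HD=\{y+tw:y\in\omega,\ \alpha(y)<t<\beta(y)\}$, where $\omega$ is a convex domain in $w^\perp$. Each of $\alpha,\beta$ is either identically infinite or finite and continuous. If both are infinite, we are done. If $\beta$ is finite, then every point $y+\beta(y)w$ belongs to an outer pair with $\langle p,w\rangle>0$. By assumption its class modulo $L$ is locally constant in $y$, so the graph of $\beta$ lies in one translate of $L$. It follows that $L$ is a hyperplane complementary to $\RR w$. The same applies to $\alpha$, and the claim follows.

(iv) The ball in $\CC^n$ with centre $z-rp$ and radius $r$ lies in $D$. Near $\Phi(z)$ its image has smooth boundary. Therefore $G$ contains a ball which has $\Phi(z)$ on its boundary, with the outward conormal $\xi\mapsto\RE\langle q,\xi\rangle$ there. The plane $\Phi(z)+i\RR^n$ misses $G$, so it is tangent to this ball. Hence $q$ is real, and the projection of the ball to $\RR^n$ gives the required pair.

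(v) Fix $v\in\RR^n$. For $\zeta\in D$ close to $z$ the curve $\Phi^{-1}(\Phi(\zeta)+itv)$ is defined for $|t|<\varepsilon$, with $\varepsilon$ independent of $\zeta$. It never meets $\partial D$, so it stays in $D$. In the limit, $c(t):=\Phi^{-1}(\Phi(z)+itv)\in\overline D$. Thus $\RE\langle p,c(t)\rangle$ has a maximum at $t=0$, which gives $\IM\langle p,\Phi'(z)^{-1}v\rangle=0$.
\end{proof}

\section{Description of proper holomorphic maps between arbitrary tube domains and its consequences}\label{sect_main}

We now state the main result. Its proof occupies Section \ref{sect_proof}.

\begin{THE}\label{th_main}
Let $D,G\subset\CC^n$ be tube domains and let $f:D\to G$ be a proper holomorphic map. If $\RE D$ has no one-dimensional factor, then $f$ is biholomorphic.

In general, let $\RE D$ be written as in \eqref{eq_base}. Then, after a real linear change of coordinates in the target,
$$\RE G=\RR^k\times J_1\times\ldots\times J_l\times\Omega_0'$$
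with intervals $J_j\subsetneq\RR$, and for $z=(z',z_1,\ldots,z_l,z'')\in D$ we have
\begin{equation}\label{eq_form}
f(z)=\bigl(P(z),F_1(z_1),\ldots,F_l(z_l),g(z'')\bigr),
\end{equation}
where:
\begin{enumerate}[(i)]
\item $P(\,\cdot\,,z_1,\ldots,z_l,z'')$ is a proper holomorphic self-map of $\CC^k$ for all values of the remaining variables,
\item $F_j:I_j+i\RR\to J_j+i\RR$ is proper, that is, it is a finite Blaschke product once both domains are identified with $\DD$,
\item $g:\Omega_0+i\RR^{n-k-l}\to\Omega_0'+i\RR^{n-k-l}$ is biholomorphic.
\end{enumerate}
\end{THE}

\begin{RM}
Conversely, let $f$ be a holomorphic map of the form \eqref{eq_form} satisfying (ii) and (iii). Then $f$ is proper exactly when $\|P(z)\|\to\infty$ as $\|z'\|\to\infty$, locally uniformly in the remaining variables. If $\RE D$ is not a cylinder, for instance if it is bounded or if $D$ is Kobayashi hyperbolic, then $k=0$ and $P$ does not occur. The theorem reduces the study of proper maps between such tubes to that of biholomorphisms. We do not classify the latter here.
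\end{RM}

\begin{CRL}\label{crl_alexander}
For a tube domain $D\subset\CC^n$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item every proper holomorphic map from $D$ to a tube domain in $\CC^n$ is biholomorphic,
\item every proper holomorphic self-map of $D$ is an automorphism,
\item $\RE D$ has no one-dimensional factor.
\end{enumerate}
\end{CRL}

\begin{proof}
Theorem \ref{th_main} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is trivial. A strip, a half-plane and $\CC$ all have proper self-maps of degree two, so (ii)$\Rightarrow$(iii).
\end{proof}

\begin{CRL}\label{crl_equivalent}
If there is a proper holomorphic map between two tube domains in $\CC^n$, then they are biholomorphic.
\end{CRL}

\begin{proof}
Both are biholomorphic to $\CC^k\times\DD^l\times(\Omega_0+i\RR^{n-k-l})$.
\end{proof}

In particular, the classification in \cite{ks2} also tells for which pairs of tube domains in $\CC^2$ a proper holomorphic map exists.

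\begin{EX}
Let $n\geq2$ and let $\Omega$ be a domain with $\mathcal C^1$ boundary which is not a cylinder. Then $\Omega$ has no one-dimensional factor. Indeed, otherwise we may write $\Omega=(a,b)\times\Omega'$ with $b<\infty$ and choose $x'\in\partial\Omega'$. The outward normal at $(b,x')$ is the first coordinate vector, which would give $(b-\varepsilon,x')\in\Omega$ for small $\varepsilon>0$. So Corollary \ref{crl_alexander} applies to the tubes over a ball, a spherical shell, or the exterior of a ball. For $\Omega=\{x_n>x_1^2+\ldots+x_{n-1}^2\}$ it is Alexander's theorem.
\end{EX}

\begin{EX}
For $n\geq2$, strictly convex domains, simplices and $\RR^n\setminus\{0\}$ have no one-dimensional factor. Neither has a square with one point removed, although its convex hull has two. The same is true of the rounded quadrant, the half-parabola and the half-cone for which geodesics are studied in \cite{zajac2}. Thus a proper holomorphic map from one of these three tubes to a tube of the same dimension takes complex geodesics to complex geodesics.
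\end{EX}

\begin{EX}
The map $g$ in \eqref{eq_form} need not be affine or even algebraic. The formula $(e^{iz_1},z_2+iz_1)$ defines a biholomorphism from the tube over $\{|x_1|<\frac\pi2,\ e^{x_2}<\cos x_1\}$ onto the tube over $\{e^{x_2}<x_1\}$.

It is also essential that $G$ is a tube. The map $(z_1^2,z_2)$ is proper from the tube over $\{x_2>x_1^2\}$ onto its image, and it is branched. Maps of this kind are the subject of Section \ref{sect_quotient}.
\end{EX}

\section{Proof of Theorem \ref{th_main} and further remarks}\label{sect_proof}

We first establish the reality condition and derive the form \eqref{eq_form} with $g$ merely proper. Then we prove the theorem for convex tubes. Finally we use the convex case, in a possibly lower dimension, to treat arbitrary bases.

Throughout the section $f:\HD\to\HG$ is the extension from Lemma \ref{lem_hull}. For $p\in\RR^n$ define a meromorphic map on $\HD$, linear in $p$, by
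$$u_p(z):=\bigl(f'(z)^{-1}\bigr)^Tp.$$

\begin{LEM}\label{lem_reality}
There is a convex tube domain $D^*$, containing the closure of $\HD$, to which $u_p$ extends meromorphically for every $p\perp\Lambda_{\HD}$. If $(x,p)$ is an inner or an outer pair of $D$, then $u_p$ is real on $\Pi_x$.
\end{LEM}

\begin{proof}
For inner pairs apply Observation \ref{obs_pairs} (iv) to $f$ at the non-critical points of $\Pi_x$. The remaining assertions concern only the hulls, so let $D$ and $G$ be convex. By Lemma \ref{lem_descent}, $f$ descends along $L=\Lambda_D$, and $Qf'(z)^{-1}=f_L'(Qz)^{-1}Q'$. Since every $p\perp\Lambda_D$ has the form $Q^Tp_0$, we may replace $f$ by $f_L$. Thus we assume that $\Lambda_D=\Lambda_G=\{0\}$, so that $D$ and $G$ are biholomorphic to bounded domains.

The Bergman kernel of $D$ is invariant under imaginary translations. Hence
\begin{equation}\label{eq_kernel}
K_D(z,\zeta)=\KK_D(z+\bar\zeta)
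\end{equation}
for a function $\KK_D$ holomorphic on $2D$, and similarly for $G$. Let $\zeta_0$ be a regular value of $f$ and let $\psi_1,\ldots,\psi_d$ be the local inverses of $f$ near a small closed ball $E$ centred at $\zeta_0$. Bell's transformation formula \cite{bell1}, valid for all proper holomorphic maps between bounded domains, reads
$$\det f'(z)\,\KK_G(f(z)+\bar\zeta)=\sum_{j=1}^d\KK_D\bigl(z+\overline{\psi_j(\zeta)}\bigr)\,\overline{\det\psi_j'(\zeta)},\qquad z\in D,\ \zeta\in E.$$
The set $A:=\bigcup_j\RE\psi_j(E)$ is compact in $\RE D$. So $D^*:=\{z:z+A\subset2D\}$ is a convex tube domain containing $\overline D$, and the right-hand side is holomorphic in $z\in D^*$.

Put $h:=\KK_G(\,\cdot+\bar\zeta_0)$. Differentiating with respect to $\bar\zeta$ at $\zeta_0$, we see that $\det f'\cdot(\partial^\alpha h)\circ f$ extends holomorphically to $D^*$ for every multi-index $\alpha$. Hence, for $\Psi:=\nabla h/h$, both $\Psi\circ f$ and $\Psi'\circ f$ extend meromorphically to $D^*$. The matrix $\Psi'(\zeta_0)$ is that of the Bergman metric of $G$ at $\zeta_0$, so it is invertible. Therefore
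$$f'=(\Psi'\circ f)^{-1}(\Psi\circ f)'$$
extends meromorphically to $D^*$, and so does every $u_p$.

Let $(x,p)$ be an outer pair, and let $z\in\Pi_x$ be a point at which $f'$ is holomorphic and invertible. Integrating $f'$, we extend $f$ biholomorphically to a small ball about $z$. By properness the extension maps points of $\partial D$ to $\partial G$. It remains to use Observation \ref{obs_pairs} (v).
\end{proof}

\begin{LEM}\label{lem_many_planes}
Let $U\subset\CC^n$ be a convex tube domain, let $\UU$ be a finite-dimensional real vector space of meromorphic maps from $U$ to $\CC^n$, and let $x_\nu\to x$ in $\RE U$.
\begin{enumerate}[(i)]
\item If every $u\in\UU$ is real on $\Pi_x$ and on all $\Pi_{x_\nu}$, then for large $\nu$ we have $\partial_{x_\nu-x}u\equiv0$ for all $u\in\UU$.
\item Let $B\subset U$ be a connected, locally closed complex submanifold of codimension one. Suppose that for every $\nu$ some $u_\nu\in\UU$ is real on $\Pi_{x_\nu}$ and is holomorphic at no point of $B$. Then $x_\nu-x\in L(B)$ for large $\nu$.
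\end{enumerate}
\end{LEM}

\begin{proof}
(i) Let $L:=\{v\in\RR^n:\partial_vu\equiv0\text{ for all }u\in\UU\}$ and let $v_\nu$ be the component of $x_\nu-x$ orthogonal to $L$. For large $\nu$ every $u\in\UU$ is real on $\Pi_{x+v_\nu}$. Suppose that $v_\nu\neq0$ infinitely often, and let $v$ be a limit point of $v_\nu/\|v_\nu\|$. At a point $z\in\Pi_x$ where $u$ is holomorphic, difference quotients give $\IM\partial_vu(z)=0$. Moreover,
$$\RE\partial_vu(z)=\tfrac{d}{dt}\IM u(z+itv)\big|_{t=0}=0.$$
So $\partial_vu$ vanishes on $\Pi_x$, and hence identically. Thus $v\in L$, a contradiction.

(ii) Fix a non-empty, relatively open set $B_0\subset\subset B$. Choose a convex tube domain $V$ which contains $\Pi_x$ and $\sigma_x(\overline{B_0})$ and whose base is relatively compact in $2x-\RE U$. After omitting finitely many $\nu$ we have
$$V\subset\sigma_{x_\nu}(U),\qquad\sigma_{x_\nu}(B_0)\subset V.$$
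By \eqref{eq_schwarz}, the map $\overline{u_\nu\circ\sigma_{x_\nu}}$ on $V$ extends $u_\nu$ meromorphically to the domain $U\cup V$. Finitely many of the $u_\nu$ span all the others, and linear relations persist under this extension. So the poles in $V$ of all the extensions lie in one proper analytic set $\Sigma\subset V$. The extension of $u_\nu$ is holomorphic at no point of $\sigma_{x_\nu}(B_0)$. Hence $\sigma_{x_\nu}(B_0)\subset\Sigma$, and Lemma \ref{lem_translates} applies.
\end{proof}

\begin{LEM}\label{lem_criterion}
Let $L\subset\RR^n$ be a subspace. Suppose that $L^\perp$ is spanned by vectors $p$ such that $\partial_vu_p\equiv0$ for all $v\in L$, and $u_p$, or its extension to $D^*$, is real on some plane $\Pi_x$ (which may depend on $p$). Then $f:\HD\to\HG$ descends along $L$.
\end{LEM}

\begin{proof}
At a non-critical point $z$, the space $X(z):=f'(z)L^\CC$ is the annihilator of these vectors $u_p(z)$. Applying $\partial_v$, $v\in L$, to the identity $\langle u_p,\partial f/\partial z_j\rangle=p_j$ gives
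$$\Bigl\langle u_p,\frac{\partial}{\partial z_j}\partial_vf\Bigr\rangle=0.$$
So the vectors $\partial_vf(z)$, which span $X(z)$, have all their first derivatives in $X(z)$. The non-critical points form a connected set, so $X(z)=X$ is constant.

The annihilator of $X$ is spanned by the values of the maps $u_p$. By the identity principle, the values of $u_p$ on a plane $\Pi_x$ span the same space as all its values. Hence the annihilator is spanned by real vectors, and $X=(L')^\CC$ for a subspace $L'\subset\RR^n$.
\end{proof}

\begin{PROP}\label{prop_splitting}
The second part of Theorem \ref{th_main} holds with the word `proper' in place of `biholomorphic' in \textnormal{(iii)}.
\end{PROP}

\begin{proof}
We first note the following fact.
\begin{equation}\label{eq_product}
\begin{array}{c}
\text{If }\RE D=\Omega_1\times\Omega_2\subset\RR^{n_1}\times\RR^{n_2}\text{ and }\Omega_2\text{ is not a cylinder,}\\
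\text{then }f\text{ descends along }\RR^{n_1}\times\{0\}.
\end{array}
\end{equation}
Indeed, let $(x_2,p_2)$ be an inner or outer pair of the tube over $\Omega_2$, and put $p:=(0,p_2)$. For every $x_1\in\Omega_1$, the pair $((x_1,x_2),p)$ is of the same kind for $D$. By Lemmas \ref{lem_reality} and \ref{lem_many_planes} (i), $u_p$ does not depend on the first $n_1$ variables. The vectors $p_2$ span $\RR^{n_2}$ by Observation \ref{obs_pairs} (ii), so Lemma \ref{lem_criterion} gives \eqref{eq_product}.

A product of domains which are not cylinders is not a cylinder. Write $D=\CC^k\times D_1$ according to \eqref{eq_base}. By \eqref{eq_product} we have $f=(P,f_L)$ in suitable real coordinates, where $L=\RR^k\times\{0\}$. By Lemma \ref{lem_descent}, each fibre $\CC^k\times\{a\}$ is mapped properly onto a convex tube in $\CC^k$, which is all of $\CC^k$ by Liouville's theorem. This gives (i) and $G=\CC^k\times G_1$, where $G_1:=f_L(D_1)$. Since $f^{-1}(G)=D$, we have $f_L^{-1}(G_1)=D_1$. So $f_L:D_1\to G_1$ is proper, and we are reduced to the case $k=0$.

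Now let $\RE D=\Omega_1\times\Omega_2$, with neither factor a cylinder. Then $f$ descends along both coordinate subspaces. The two corresponding subspaces of the target are complementary, because $f'$ is invertible somewhere. In coordinates adapted to them, $f$ is a product of two maps and $G=f(D)$ is the product of their images. These images are tube domains and both maps are proper. Repeating this $l$ times we obtain \eqref{eq_form}. Finally, $J_j\neq\RR$ by Lemma \ref{lem_descent} (ii).
\end{proof}

It remains to prove the first assertion of the theorem, which can then be applied to $g$. If $f$ has no critical points in $\HD$, then it is a covering of the convex domain $\HG$, so it is biholomorphic. We therefore assume that $f$ has a critical point in $\HD$, and we look for a one-dimensional factor of $\RE D$.

Fix a non-empty, connected, relatively open subset $B$ of the smooth part of the hypersurface $\{\det f'=0\}\subset\HD$. Each $u_p$ is holomorphic either at all points of $B$ or at none of them. The set
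$$N:=\{p\in\RR^n:u_p\text{ is holomorphic near }B\}$$
is a subspace. It is proper, because $1/\det f'$ is not holomorphic near $B$. Fix a non-zero vector $w\in N^\perp$.

\begin{PROP}\label{prop_convex}
The domain $\RE\HD$ has a one-dimensional factor in the direction $w$. Consequently, Theorem \ref{th_main} holds whenever $D$ is convex.
\end{PROP}

\begin{proof}
Let $(x_\nu,p_\nu)$ be outer pairs with $\langle p_\nu,w\rangle\neq0$ and $x_\nu\to x$. Then $p_\nu\notin N$, and $u_{p_\nu}$ is real on $\Pi_{x_\nu}$. Lemma \ref{lem_many_planes} (ii), with $U=D^*$ and $\UU=\{u_p:p\perp\Lambda_{\HD}\}$, gives $x_\nu-x\in L(B)$ for large $\nu$. Now use Observation \ref{obs_pairs} (iii).
\end{proof}

For non-convex bases we need the following consequence of the convex case.

\begin{LEM}\label{lem_real_fibred}
Let $F:U\to U'$ be a proper holomorphic map between convex tube domains in $\CC^m$. If $F^{-1}(\Pi_b)=T+i\RR^m$ for some $b\in\RE U'$ and some set $T\subset\RR^m$, then $F$ is biholomorphic.
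\end{LEM}

\begin{proof}
\emph{Step 1. The map $F$ has no critical points on $T+i\RR^m$, it maps each $\Pi_a$, $a\in T$, bijectively onto $\Pi_b$, and its degree is $\#T$.}

Near a non-critical point of $\Pi_a$ the set $F^{-1}(\Pi_b)$ is a real $m$-dimensional manifold. So $a$ is isolated in $T$. Fix any point of $\Pi_a$. After translations and multiplication by $i$ in both spaces, the germ of $F$ at this point becomes a finite germ $H:(\CC^m,0)\to(\CC^m,0)$ with $H^{-1}(\RR^m)=\RR^m$.

Take $v\in\RR^m\setminus\{0\}$. The germ $H^{-1}(\CC v)$ is a curve. A branch of it has a holomorphic parametrization $c$ with $c(0)=0$ and $H(c(s))=s^ev$ for some integer $e\geq1$. The map $c$ is real on both lines $\RR$ and $\exp(i\pi/e)\RR$, so its Taylor series contains only powers of $s^e$. Writing $c(s)=\tilde c(s^e)$ we get $H(\tilde c(t))=tv$, and $v$ lies in the image of $H'(0)$. As $v$ is arbitrary, $H'(0)$ is invertible.

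Thus $F:\Pi_a\to\Pi_b$ is a proper local diffeomorphism, hence a bijection. The statement about the degree follows. In particular, $T$ is finite.

\emph{Step 2. The lemma holds if $m=1$ and $U\neq\CC$.}

Let $S$ be the strip between a boundary line of $U$ and the nearest of the lines $\Pi_a$, $a\in T$. Then $F$ maps $S$ properly onto a component $S'$ of $U'\setminus\Pi_b$. A point of $S'$ close to $b$ has exactly one preimage near each of the lines, and no others. So it has at most one preimage in $S$, and $F:S\to S'$ is conformal. By reflection in $\Pi_a$ and $\Pi_b$ it extends to a conformal map from the doubled strip $S$ onto the double of $S'$. The latter cannot be $\CC$, so it is a strip. A conformal map between strips which takes the middle line onto the middle line is affine. Hence $F$ is affine.

\emph{Step 3. The general case.}

By Proposition \ref{prop_convex} we may write $F=(P,\widetilde F)$ with $\widetilde F=(F_1,\ldots,F_l,g)$ as in \eqref{eq_form}, where $g$ is biholomorphic. Let $\tilde b$ and $\widetilde T$ be the projections of $b$ and $T$ to the last $m-k$ coordinates. Since $P$ is surjective on each fibre,
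$$\widetilde F^{-1}(\Pi_{\tilde b})=\widetilde T+i\RR^{m-k}.$$
So Step 2 applies to each $F_j$, and $\widetilde F$ is biholomorphic. The displayed set is then connected, and the finite set $\widetilde T$ is a single point.

Suppose that $a$ and $a+v$ are distinct points of $T$. Then $v\in\RR^k\times\{0\}$, so $a+2v\in\RE U$. By the identity principle $F\circ\sigma_{a+v}=\sigma_b\circ F$ on $U\cap\sigma_{a+v}(U)$, and this set contains $\Pi_a$. Therefore $a+2v\in T$. Iterating, we find that $T$ is infinite, which is false. Hence $\#T=1$.
\end{proof}

\begin{PROP}\label{prop_inner}
For every inner pair $(x,p)$ of $D$ we have $p\in N$.
\end{PROP}

\begin{proof}
Suppose that $p\notin N$. Let $\NN_\varepsilon$ be the set of inner pairs $(x',p')$ of $D$ with $\|x'-x\|+\|p'-p\|<\varepsilon$. The linear spans of the sets $\{x'-x:(x',p')\in\NN_\varepsilon\}$ are nested, so they are all equal to one subspace $L$ for $\varepsilon\leq\varepsilon_0$, with some $\varepsilon_0>0$. Vectors close to $p$ do not belong to $N$. Hence Lemmas \ref{lem_reality} and \ref{lem_many_planes} (ii), with $U=\HD$, give
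\begin{equation}\label{eq_L}
L\subset L(B).
\end{equation}
In particular $m:=n-\dim L\geq1$.

\emph{Step 1. The map $f$ descends along $L$.}

Let $(x',p')\in\NN_{\varepsilon_0}$, let $z\in\Pi_{x'}$ be non-critical, and let $\psi$ be the local inverse of $f$ with $\psi(f(z))=z$. For $v\in\RR^n$ and small real $t$ consider the maps
$$\Phi_t:=\psi\circ(f+itv)$$
near $z$. They preserve $D$ and its complement, and $\Phi_0$ is the identity. For small $t$ they therefore transport $(x',p')$ at $z$ to pairs in $\NN_{\varepsilon_0}$. Hence $\RE\Phi_t(z)\in x+L$. Differentiating at $t=0$, we see that $u_q$ is real on $\Pi_{x'}$ for every $q\in L^\perp$. By Lemma \ref{lem_many_planes} (i) and the definition of $L$, we have $\partial_vu_q\equiv0$ for $v\in L$, $q\in L^\perp$. So Lemma \ref{lem_criterion} applies.

Let $Q$, $Q'$ and $f_L$ be as in Section \ref{sect_prelim}. At non-critical points $z\in\Pi_x$ the matrix $Qf'(z)^{-1}$ is real and of rank $m$, and $f_L'(Qz)\,Qf'(z)^{-1}=Q'$. Thus $f_L'$ is real on $\Pi_{Qx}$. It follows that
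\begin{equation}\label{eq_plane}
f_L(\Pi_{Qx})\subset\Pi_b\quad\text{for some }b\in\RR^m.
\end{equation}

\emph{Step 2. The set $f_L^{-1}(\Pi_b)$ is invariant under imaginary translations.}

Fix a non-critical point $z\in\Pi_x$, with the local inverse $\psi$ as above. Let $(y,r)$ be the inner pair of $G$ to which $f$ transports $(x,p)$ at $z$. We claim that
\begin{equation}\label{eq_target}
Q'y'=b\quad\text{for all inner pairs }(y',r')\text{ of }G\text{ close to }(y,r).
\end{equation}
Indeed, at the point $\zeta':=y'+i\,\IM f(z)$ the map $\psi$ transports $(y',r')$ to a pair in $\NN_{\varepsilon_0}$. So $Q\psi(\zeta')\in\Pi_{Qx}$, and \eqref{eq_plane} gives $Q'\zeta'=f_L(Q\psi(\zeta'))\in\Pi_b$.

Statement \eqref{eq_target} no longer involves $z$. Let $\zeta$ be any regular value of $f$ in $\Pi_y$, let $\tilde z$ be any point of $f^{-1}(\zeta)$, and let $\tilde\psi$ be the corresponding local inverse. For $v\in\RR^n$ and small $t$, the maps $f\circ(\tilde\psi+itv)$ preserve $G$ and its complement near $\zeta$. They transport $(y,r)$ at $\zeta$ to nearby pairs. By \eqref{eq_target},
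$$\RE Q'f(\tilde z+itv)=b$$
for small $t$, and by real analyticity for all real $t$. Thus $f_L(Q\tilde z+i\RR^m)\subset\Pi_b$.

By Lemma \ref{lem_descent} (i), every point of $f_L^{-1}(Q'\zeta)$ is of the form $Q\tilde z$. The points $Q'\zeta$ are dense in $\Pi_b$ and $f_L$ is open, so the points $Q\tilde z$ are dense in $f_L^{-1}(\Pi_b)$. Step 2 follows by continuity.

\emph{Step 3. Contradiction.}

By Lemma \ref{lem_real_fibred} the map $f_L$ is biholomorphic. Up to a constant factor, $\det f'$ is the product of $\det f_L'\circ Q$ and the Jacobian of $f$ along the fibres of $Q$. So the latter Jacobian vanishes on $B$. This is absurd if $L=\{0\}$. If $L\neq\{0\}$, then by \eqref{eq_L} the set $B$ contains a non-empty open piece of a fibre. But $f$ maps that fibre properly onto a domain of the same dimension, so its Jacobian cannot vanish on an open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
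By Proposition \ref{prop_convex}, in suitable linear coordinates $w$ is the first basis vector and $\RE\HD=I\times\omega$. By Proposition \ref{prop_inner}, $\langle p,w\rangle=0$ for all inner pairs. Observation \ref{obs_pairs} (i) now shows that each set $I\times\{x'\}$ which meets $\RE D$ is contained in $\RE D$. Hence $\RE D$ has a one-dimensional factor. As explained after Proposition \ref{prop_splitting}, this finishes the proof.
\end{proof}

\begin{RM}
The proof of Proposition \ref{prop_splitting} does not use that the factors are one-dimensional. It shows that if $\RE D$ is not a cylinder, then every proper holomorphic map from $D$ to a tube domain in $\CC^n$ splits along every linear product decomposition of $\RE D$.
\end{RM}

\section{Application to proper holomorphic images of convex tube domains}\label{sect_quotient}

When the target is not a tube, it has no translations that we could use. We can, however, apply the reflections to the many-valued map $f^{-1}\circ f$ of the tube into itself.

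\begin{THE}\label{th_quotient}
Let $D\subset\CC^n$ be a convex tube domain whose base has no one-dimensional factor. Let $f:D\to Y$ be a proper holomorphic map to a connected $n$-dimensional complex manifold. Then there is a finite group $\Gamma$ of automorphisms of $D$ whose orbits are exactly the fibres of $f$.
\end{THE}

\noindent
The assumption on the base cannot be dropped. A Blaschke product of degree three with two distinct critical points in $\DD$ is not a quotient map.

\begin{proof}
The base contains no lines, so we may assume that $\RE D\subset(1,\infty)^n$. Let $d$ be the degree of $f$ and let $Z\subset D$ be the preimage of the set of critical values. It is a proper analytic set. By a \emph{branch} we mean a germ $\gamma$ of a holomorphic map into $D$ with $f\circ\gamma=f$. At each point of $D\setminus Z$ there are exactly $d$ branches $\gamma_1,\ldots,\gamma_d$. They are locally biholomorphic and can be continued along all paths in $D\setminus Z$.

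\emph{Step 1. An invariant map which extends across the boundary.}

The operator
$$Th:=\frac1d\sum_{j=1}^d\det\gamma_j'\cdot h\circ\gamma_j$$
is an orthogonal projection of $L^2(D)$, since over an evenly covered chart of $Y$ it is the averaging of $d$-tuples of $L^2$ forms. It preserves the Bergman space $A^2(D)$, because square integrable holomorphic functions extend across $Z$. Functions $h$ in its range satisfy $\det\gamma'\cdot h\circ\gamma=h$ for every branch $\gamma$. Self-adjointness gives, for $\zeta\in D\setminus Z$,
$$T\bigl(K_D(\cdot,\zeta)\bigr)=\frac1d\sum_{j=1}^d\overline{\det\gamma_j'(\zeta)}\;K_D(\cdot,\gamma_j(\zeta)).$$
These functions span a dense subspace $H$ of $T(A^2(D))$.

By \eqref{eq_kernel}, each function in $H$ is holomorphic near $\overline D$. It is also bounded on $D$ together with its first derivatives. Indeed, $D+\bar\zeta$ lies at a positive distance from $\partial(2D)$ for $\zeta\in D$, and
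$$|\KK_D(2a+iy)|\leq K_D(a,a)\leq C\,\textnormal{dist}(a,\partial D)^{-2n},\qquad a\in\RE D,\ y\in\RR^n,$$
so the Cauchy estimates apply.

Fix $z_0\in D\setminus Z$. Functions from $A^2(D)$ have arbitrary $1$-jets at the $d$ points of the fibre of $z_0$. So functions from $T(A^2(D))$, and by density those from $H$, have arbitrary $1$-jets at $z_0$. Choose $h_0,\ldots,h_n\in H$ such that
$$\theta:=\frac{h_0}{z_1\cdots z_n}\det\Bigl(h_j,\frac{\partial h_j}{\partial z_1},\ldots,\frac{\partial h_j}{\partial z_n}\Bigr)_{j=0}^n$$
does not vanish at $z_0$. The function $\theta$ is continuous on $\overline D$ and tends to $0$ at infinity. The map $\Psi:=(h_1/h_0,\ldots,h_n/h_0)$ is locally biholomorphic at all points of $\overline D$ where $\theta\neq0$, and $\Psi\circ\gamma=\Psi$ for every branch $\gamma$.

\emph{Step 2. For every $x\in\partial\RE D$ there is a ball $E$, centred at a point of $\Pi_x$, such that the branches on $E\cap D$ extend to $d$ biholomorphic maps of $E$ which take $E\cap\partial D$ into $\partial D$.}

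Let $\chi$ be a polynomial in $1/z_1,\ldots,1/z_n$ which is injective on the fibre of $z_0$. The function
$$\Theta:=\prod_j\theta\circ\gamma_j\cdot\prod_{j\neq j'}(\chi\circ\gamma_j-\chi\circ\gamma_{j'})$$
is bounded, extends holomorphically to $D$, and is not identically zero. It cannot tend to $0$ at every point of $\Pi_x$. Otherwise it would vanish on all the strips
$$\{x+iy+\lambda(a-x):0<\RE\lambda<1\},\qquad a\in\RE D,\ y\in\RR^n,$$
and these cover an open set. So there are points $z_\nu\in D\setminus Z$, converging to some $z\in\Pi_x$, with $\inf|\Theta(z_\nu)|>0$.

After passing to a subsequence, the $d$ points of the fibre of $z_\nu$ converge to distinct points $z^{(1)},\ldots,z^{(d)}\in\overline D$ at which $\theta\neq0$. One of them is $z$, and $\Psi(z^{(j)})=\Psi(z)$. On a small ball $E$ about $z$ define $\gamma_j$ as $\Psi$ followed by the local inverse of $\Psi$ at $z^{(j)}$. For large $\nu$ these maps represent the $d$ branches at $z_\nu$. The set of points of $E\cap D$ at which $\gamma_j$ is a branch is open. It is also closed, by properness of $f$ and the identity principle, so it is all of $E\cap D$. Properness also gives $\gamma_j(E\cap\partial D)\subset\partial D$.

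\emph{Step 3. The branches extend holomorphically across the points at which $Z$ is a smooth hypersurface.}

Near such a point take a coordinate polydisc in which $Z$ is the set $B=\{t=0\}$, where $t$ is one of the coordinates. Each branch $\gamma$ is given there by a Puiseux series in $t$ with non-negative exponents, whose coefficients are holomorphic in the other coordinates. The matrix $(\gamma')^{-1}$ has a similar expansion, in which finitely many negative exponents may occur. Let $N$ be the space of $p\in\RR^n$ such that, for all branches, the expansion of $((\gamma')^{-1})^Tp$ contains only non-negative integer exponents. Equivalently, all these maps extend holomorphically across at least one point of $B$. If $N=\RR^n$, then each $\gamma'$ is single-valued, so each $\gamma$ is holomorphic on the polydisc, as required.

Suppose that $N\neq\RR^n$, and take a non-zero $w\in N^\perp$. Let $(x_\nu,p_\nu)$ be outer pairs with $\langle p_\nu,w\rangle\neq0$ and $x_\nu\to x$. Take $E$ and $\gamma_1,\ldots,\gamma_d$ from Step 2, a smaller concentric ball $E'$, and a non-empty, relatively open set $B_0\subset\subset B$. Choose a convex tube domain $V$ which meets $E'$, contains $\sigma_x(\overline{B_0})$, and has its base relatively compact in $2x-\RE D$. After omitting finitely many $\nu$, the plane $\Pi_{x_\nu}$ meets $E'$ and
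$$\sigma_{x_\nu}(E')\subset E,\qquad \sigma_{x_\nu}(B_0)\subset V\subset\sigma_{x_\nu}(D).$$

By Observation \ref{obs_pairs} (v), the maps $u_{\nu,j}:=((\gamma_j')^{-1})^Tp_\nu$ are real on $E\cap\Pi_{x_\nu}$. So $u_{\nu,j}=\overline{u_{\nu,j}\circ\sigma_{x_\nu}}$ on $E'$. By this formula they continue from $E'\cap V$ along all paths in $V\setminus\sigma_{x_\nu}(Z)$. At the end of such a path, the $d$ continuations are the reflections of $((\gamma')^{-1})^Tp_\nu$, with $\gamma$ running over all $d$ branches at the reflected point.

Choose $p_{\nu_1},\ldots,p_{\nu_s}$ spanning all the $p_\nu$, and put
$$\Sigma:=V\cap\bigcup_{\mu=1}^s\sigma_{x_{\nu_\mu}}(Z).$$
By linearity every $u_{\nu,j}$ continues holomorphically along all paths in $V\setminus\Sigma$. Suppose that a point of $\sigma_{x_\nu}(B_0)$ lies outside $\Sigma$. Join $E'\cap V$ to a small ball about this point by a path avoiding $\Sigma\cup\sigma_{x_\nu}(Z)$. All $d$ continuations are then holomorphic on that ball, which means that $p_\nu\in N$. This is false, so $\sigma_{x_\nu}(B_0)\subset\Sigma$ for all $\nu$.

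Lemma \ref{lem_translates} gives $x_\nu-x\in L(B)$ for large $\nu$. By Observation \ref{obs_pairs} (iii), $\RE D$ has a one-dimensional factor, contrary to the assumption.

\emph{Step 4. Conclusion.}

By Step 3 the branches continue along all paths in the complement of an analytic subset of $D$ of codimension at least two. This complement is simply connected. So the branches define $d$ holomorphic maps on it, and these extend to $D$. By properness of $f$, the extensions $\gamma_1,\ldots,\gamma_d$ take values in $D$ and satisfy $f\circ\gamma_j=f$. Compositions and local inverses of branches are branches, so $\Gamma:=\{\gamma_1,\ldots,\gamma_d\}$ is a group of automorphisms of $D$. Its orbits in $D\setminus Z$ are the fibres of $f$. Since $f$ is open and $\Gamma$ is finite, the same holds on all of $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alexander} H. Alexander, \emph{Proper holomorphic mappings in $\CC^n$}, Indiana Univ. Math. J. 26 (1977), 137--146.

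\bibitem{bedfordbell} E. Bedford, S. Bell, \emph{Boundary behavior of proper holomorphic correspondences}, Math. Ann. 272 (1985), 505--518.

\bibitem{bell1} S. Bell, \emph{The Bergman kernel function and proper holomorphic mappings}, Trans. Amer. Math. Soc. 270 (1982), 685--691.

\bibitem{bell2} S. Bell, \emph{Proper holomorphic mappings between circular domains}, Comment. Math. Helv. 57 (1982), 532--538.

\bibitem{berteloot} F. Berteloot, S. Pinchuk, \emph{Proper holomorphic mappings between bounded complete Reinhardt domains in $\CC^2$}, Math. Z. 219 (1995), 343--356.

\bibitem{bharali} G. Bharali, J. Janardhanan, \emph{Proper holomorphic maps between bounded symmetric domains revisited}, Pacific J. Math. 271 (2014), 1--24.

\bibitem{bochner} S. Bochner, \emph{A theorem on analytic continuation of functions in several variables}, Ann. of Math. 39 (1938), 14--19.

\bibitem{bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969), 277--304.

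\bibitem{henkinnovikov} G. M. Henkin, R. Novikov, \emph{Proper mappings of classical domains}, in: Linear and Complex Analysis Problem Book, Lecture Notes in Math. 1043, Springer, 1984, 625--627.

\bibitem{isaev} A. V. Isaev, N. G. Kruzhilin, \emph{Proper holomorphic maps between Reinhardt domains in $\CC^2$}, Michigan Math. J. 54 (2006), 33--63.

\bibitem{kerner} H. Kerner, \emph{\"Uberlagerungen und Holomorphieh\"ullen}, Math. Ann. 144 (1961), 126--134.

\bibitem{kosinski} \L. Kosi\'nski, \emph{Proper holomorphic mappings between Reinhardt domains in $\CC^2$}, Michigan Math. J. 58 (2009), 711--721.

\bibitem{ks1} N. G. Kruzhilin, P. A. Soldatkin, \emph{Affine and holomorphic equivalence of tube domains in $\CC^2$}, Math. Notes 75 (2004), 623--634.

\bibitem{ks2} N. G. Kruzhilin, P. A. Soldatkin, \emph{Holomorphic equivalence of tube domains in $\CC^2$}, Proc. Steklov Inst. Math. 253 (2006), 90--99.

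\bibitem{kummer} M. Kummer, E. Shamovich, \emph{Real fibered morphisms and Ulrich sheaves}, J. Algebraic Geom. 29 (2020), 167--198.

\bibitem{meschiari} M. Meschiari, \emph{Proper holomorphic maps on an irreducible bounded symmetric domain of classical type}, Rend. Circ. Mat. Palermo 37 (1988), 18--34.

\bibitem{remmertstein} R. Remmert, K. Stein, \emph{Eigentliche holomorphe Abbildungen}, Math. Z. 73 (1960), 159--189.

\bibitem{rudin} W. Rudin, \emph{Proper holomorphic maps and finite reflection groups}, Indiana Univ. Math. J. 31 (1982), 701--720.

\bibitem{tumanov} A. E. Tumanov, \emph{Finite-dimensionality of the group of CR automorphisms of a standard CR manifold, and proper holomorphic mappings of Siegel domains}, Math. USSR-Izv. 32 (1989), 655--662.

\bibitem{tumanovhenkin} A. E. Tumanov, G. M. Henkin, \emph{Local characterization of holomorphic automorphisms of Siegel domains}, Funct. Anal. Appl. 17 (1983), 285--294.

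\bibitem{zajac1} S. Zaj\k{a}c, \emph{Complex geodesics in convex tube domains}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015), 1337--1361.

\bibitem{zajac2} S. Zaj\k{a}c, \emph{Complex geodesics in convex tube domains II}, arXiv:1406.0549.

\end{thebibliography}

\end{document}
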